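\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cC{\dot{\mathcal C}}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\ve{\varepsilon}
\def\Fav{\operatorname{Fav}}
\def\supp{\operatorname{supp}}

\title[Riesz capacity and projections of porous sets]{Riesz capacity, analytic capacity and projections of porous sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subset\C$ be a compact set which is porous on lines and has Assouad dimension at most $1$. We prove that the Riesz $1$-energy of any positive measure on $E$ is comparable to the integral of the squared $L^2$ norms of its projections over an arbitrary set of directions of positive measure. This gives a converse to Kaufman's theorem, and a lower bound for the Riesz and analytic capacities of $E$ in terms of projections. Neither Ahlfors regularity nor $\sigma$-finite length is assumed.
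\end{abstract}

\maketitle

\section{Introduction}

The analytic capacity of a compact set $E\subset\C$ is $\gamma(E)=\sup|f'(\infty)|$, where $f$ runs over the analytic functions on $\C\setminus E$ with $|f|\le1$. It vanishes exactly when $E$ is removable for bounded analytic functions. Let $P_\theta(x,y)=x\cos\theta+y\sin\theta$. The Favard length of $E$ is $\Fav(E)=\int_0^\pi|P_\theta E|\,d\theta$.

Astala, Clop, Tolsa, Uriarte-Tuero and Verdera \cite{ACTUV} found the sharp quasiconformal distortion of the Riesz capacities $\cC_{\alpha,p}$. Such estimates bear on removability because the one-dimensional capacities $\cC_{1/q,q}$, $q\ge3/2$, are lower bounds for $\gamma$. Here we ask what geometric information forces these capacities to be positive.

The best known question of this kind is Vitushkin's conjecture that $\gamma(E)>0$ if and only if $\Fav(E)>0$. It is true for sets of finite length \cite{Ca,Da}, but false in general \cite{M1}, and there are non-removable sets of zero Favard length \cite{JM}. The implication
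\begin{equation}\label{vit}
\Fav(E)>0\quad\Longrightarrow\quad\gamma(E)>0
\end{equation}
remains open for sets of non $\sigma$-finite length; see \cite{CDD,T2}.

The classical link between projections and capacity is the identity
\begin{equation}\label{kauf}
\int_0^\pi\|P_\theta\mu\|_2^2\,d\theta=c\,I_1(\mu),\qquad I_1(\mu)=\iint\frac{d\mu(z)\,d\mu(z')}{|z-z'|},
\end{equation}
used by Kaufman \cite{K1}. We put $\|P_\theta\mu\|_2=\infty$ if the image measure $P_\theta\mu$ has no $L^2$ density. Recall that
\begin{equation}\label{cap}
\gamma(E)\gtrsim\cC_{\frac12,2}(E)\simeq\sup\bigl\{\mu(E)^2/I_1(\mu):\ \supp\mu\subset E\bigr\}.
\end{equation}
The identity \eqref{kauf} uses all directions, whereas the hypothesis of \eqref{vit} concerns only a set of directions of positive measure. Chang and Tolsa \cite{CT}, building on \cite{MO}, proved that
\begin{equation}\label{ct}
\gamma(E)\ge c(G)\,\frac{\mu(E)^2}{\int_G\|P_\theta\mu\|_2^2\,d\theta}
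\end{equation}
for measures $\mu$ on $E$, when $G$ is an \emph{interval}. D\k{a}browski \cite{D1,D2} treated arbitrary measurable sets of directions, for \emph{Ahlfors regular} sets. Very recently, Marshall and Uriarte-Tuero \cite{MU} found the decay of the Favard length for the four-corner Cantor set up to logarithms, and Chang, D\k{a}browski and Del Nin \cite{CDD} found it for random Cantor sets that may have non $\sigma$-finite length.

In this paper both the measure and the set of directions are arbitrary, and the assumptions fall on the geometry of $E$. We say that $E$ is \emph{$\rho$-porous on lines} if for every line $L$, every $z\in L$ and every $r>0$ there is $z'\in L$ with $B(z',\rho r)\subset B(z,r)\setminus E$. Every uniformly disconnected set has this property for some $\rho>0$. The Assouad dimension $\dim_AE$ is the infimum of the $s$ such that $E\cap B(z,R)$ can always be covered by $C(R/r)^s$ balls of radius $r\le R$.

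\begin{theorem}\label{main}
For every $\rho>0$ there is $\ve>0$ with the following property. Let $E\subset\C$ be compact and $\rho$-porous on lines, with $\dim_AE<1+\ve$. Let $G\subset[0,\pi)$ be measurable, with $|G|>0$. Then every finite positive measure $\mu$ supported on $E$ satisfies
\begin{equation}\label{eqmain}
C^{-1}I_1(\mu)\le\int_G\|P_\theta\mu\|_2^2\,d\theta\le C\,I_1(\mu),
\end{equation}
where $C$ depends only on $E$ and $G$.
\end{theorem}

The content is the first inequality. It says that on these sets the energy in \eqref{kauf} cannot hide in the complement of $G$, however irregular $G$ may be. A first consequence is a zero-one law, which reverses Kaufman's theorem.

\begin{coro}\label{zeroone}
Let $E$ be as in Theorem \ref{main} and let $\mu$ be a finite positive measure on $E$. If $I_1(\mu)<\infty$, then $P_\theta\mu\in L^2$ for almost every $\theta$. If $I_1(\mu)=\infty$, then $P_\theta\mu\notin L^2$ for almost every $\theta$.
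\end{coro}

A second consequence is that on these sets \eqref{ct} holds for every measurable $G$, and in a stronger form.

\begin{coro}\label{corcap}
Let $E$ and $G$ be as in Theorem \ref{main}. Then
$$
\gamma(E)\gtrsim\cC_{\frac12,2}(E)\simeq\sup_{\supp\mu\subset E}\frac{\mu(E)^2}{\int_G\|P_\theta\mu\|_2^2\,d\theta}.
$$
In particular, if $E$ is removable, then no nonzero measure on $E$ has square integrable projections in a set of directions of positive measure.
\end{coro}

For sets of $\sigma$-finite length, the qualitative statements follow from Besicovitch's projection theorem. For sets of non $\sigma$-finite length we know of no earlier result of this type that allows both a general measure and a general set of directions. The results do not settle \eqref{vit}, even for porous sets, since positive Favard length is not known to produce a single measure with $L^2$ projections. We also do not know whether the hypothesis on $\dim_AE$ can be removed.

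The proof uses three results from the literature, stated where they are needed: Shmerkin's additive energy estimate for porous sets, the Furstenberg set estimate of Ren and Wang, and the $T(1)$ theorem for the Cauchy transform.

We write $X\lesssim Y$ if $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. From now on, constants may depend on $E$ and $G$. They never depend on the measures or on the parameter $n$ introduced below. The side length of a square $Q$ is $\ell(Q)$, the restriction of $\mu$ to $Q$ is $\mu_Q$, and the $\delta$-neighbourhood of a line $L$ is $L(\delta)$.

\section{Porous sets, projections and overlaps}

\subsection{Strategy for the proof of Theorem \ref{main}}

The energy $I_1(\mu)$ is comparable to the sum of $\mu(Q)^2/\ell(Q)$ over all dyadic squares. The norm $\|P_\theta\mu\|_2^2$ is a sum of nonnegative \emph{overlaps} $\langle P_\theta\mu_A,P_\theta\mu_B\rangle$, where $A$ and $B$ are nearby squares of equal size. We show that a typical square $Q$ produces an overlap $\gtrsim\mu(Q)^2/\ell(Q)$, in the directions of $G$, within a bounded number of generations.

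There are two steps. In Section \ref{seccauchy} we let the slope of the projection become complex. The maximum principle and the curvature of the measure then give the required overlap, but only at a finite resolution.

At finer resolutions the projections of $\mu_A$ and $\mu_B$ could interlace, so that the overlap disappears on $G$ and moves to its complement. Section \ref{secpers} shows that porosity prevents this: the overlap, as a function of the direction, converges in $L^1$ at a power rate. The proof needs to know that few pairs of points lie on lines carrying much mass, which is the subject of Section \ref{secbeck}.

\subsection{Additive energy}

For a finite set $X\subset\R^2$, let $\cE(X)$ be the number of solutions of $x_1+x_2=x_3+x_4$ in $X$. The following is the planar case of the consequence for porous sets of Shmerkin's inverse theorem.

\begin{theorem}[{\cite[Section 4]{Sh}}]\label{shm}
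For every $\rho>0$ there is $\sigma_0>0$ such that the following holds for large $k$. If $X\subset2^{-k}\Z^2\cap[0,1)^2$ satisfies the condition of $\rho$-porosity on lines for $2^{-k}\le r\le1$, and $\#X\ge2^{k/2}$, then $\cE(X)\le2^{-\sigma_0k}(\#X)^3$.
\end{theorem}

For a dyadic square $Q$, let $X(Q,k)$ be the set of lower left corners of the dyadic squares of side $2^{-k}\ell(Q)$ that meet $E\cap Q$. After rescaling $Q$ to the unit square, this set is porous on lines with a constant depending only on $\rho$. Indeed, for $r\ge C2^{-k}/\rho$ it inherits the porosity of $E$, and for smaller $r$ the lattice itself is porous.

Let $\sigma_0$ be given by Theorem \ref{shm} for this constant, and set
$$\sigma=\min(\sigma_0/2,1),\qquad\ve=\sigma/100.$$
If $\dim_AE<1+\ve$, then for all $Q$ and $k$,
\begin{equation}\label{H}
\#X(Q,k)\lesssim2^{(1+\ve)k},\qquad\cE(X(Q,k))\lesssim2^{(3-\sigma)k}.
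\end{equation}
When $\#X<2^{k/2}$, the second bound follows from $\cE(X)\le(\#X)^3$. These are the only properties of $E$ that we use. They are preserved when a dyadic square is rescaled to the unit square.

We say that a measure $\alpha$ has \emph{growth $\Lambda$ down to scale $r$} if $\alpha(R)\le\Lambda\ell(R)$ for all dyadic squares $R$ with $\ell(R)\ge r$. Scales are always powers of $2$.

\begin{lemma}\label{strip}
Let $\alpha$ be a measure on $E$ with growth $1$ down to scale $\delta$. For every line $L$ and every ball $B$ of radius $t\ge\delta$,
$$\alpha(B\cap L(\delta))\lesssim(\delta/t)^{\sigma/4}\,t.$$
\end{lemma}

\begin{proof}
We may replace $B$ by a dyadic square $Q$ of side $t=2^k\delta$. Let $Y\subset X(Q,k)$ correspond to the squares that meet $L(\delta)$. Then $\#(Y+Y)\lesssim2^k$, so Cauchy--Schwarz gives $\cE(Y)\gtrsim2^{-k}(\#Y)^4$. By \eqref{H}, $\#Y\lesssim2^{(1-\sigma/4)k}$. Each of these squares has mass at most $\delta$.
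\end{proof}

\subsection{Slopes}

For $z=(x,y)$ and $\lambda\in\C$, put $\pi_\lambda z=x+\lambda y$. Then $P_\theta=\cos\theta\,\pi_{\tan\theta}$. After shrinking $G$ and changing variables, we may assume that $G$ is a set of slopes,
$$G\subset J=[-T,T],\qquad|G|>0,$$
and work with $\pi_\tau$, $\tau\in G$. We will often use the elementary estimate
\begin{equation}\label{transv}
r^{-1}\,\bigl|\{\tau\in J:|\pi_\tau v|\le r\}\bigr|\lesssim\frac1{r+|v|},\qquad v\in\R^2.
\end{equation}

By the Lebesgue density theorem, there is a point $\lambda_0$ in the upper half plane whose harmonic measure $\omega$ on $\R$ satisfies
\begin{equation}\label{omega}
\omega(G)\ge0.99.
\end{equation}
We fix such a point.

\subsection{Whitney pairs and overlaps}

Let $\cW$ be the family of pairs $(A,B)$ of dyadic squares of equal size which have disjoint closures, while the closures of their parents intersect. The sets $A\times B$ partition the complement of the diagonal in $\R^2\times\R^2$. Each square belongs to boundedly many pairs, and $\ell(A)\le|z-z'|\le8\ell(A)$ on $A\times B$.

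Fix an even smooth function $\phi\ge0$ supported in $[-1,1]$, positive on $[-\frac12,\frac12]$, with $\int\phi=1$. Let $\phi_r=r^{-1}\phi(\cdot/r)$. The \emph{overlap at resolution $r$} and the \emph{overlap} of two measures are
$$
\cO_r(\alpha,\beta)=\int_G\iint\phi_r(\pi_\tau(z-z'))\,d\alpha(z)\,d\beta(z')\,d\tau,\qquad
\cO(\alpha,\beta)=\int_G\langle\pi_\tau\alpha,\pi_\tau\beta\rangle\,d\tau.
$$
Suppose that $\cO(\mu,\mu)<\infty$. Then $\cO_r(\mu,\mu)\le\cO(\mu,\mu)$. Also, $\cO_r(\alpha,\beta)\to\cO(\alpha,\beta)$ as $r\to0$ whenever $0\le\alpha,\beta\le\mu$, by dominated convergence. Hence
\begin{equation}\label{budget}
\sum_{(A,B)\in\cW}\cO(\mu_A,\mu_B)\le\cO(\mu,\mu).
\end{equation}
Finally, for any positive measure $\nu$,
\begin{equation}\label{discr}
\cO_r(\nu,\nu)\simeq\int_G\frac1r\sum_{I}\pi_\tau\nu(I)^2\,d\tau,
\end{equation}
where $I$ runs over the dyadic intervals of length $r$.

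\section{Pairs of points on heavy lines}\label{secbeck}

A \emph{$\delta$-tube} is the union of the lines $\{\pi_\tau=w\}$ with $(\tau,w)$ in a dyadic square of side $\delta$. We identify the tube with that square. A nonempty family $\mathcal F$ of dyadic $\delta$-squares is a \emph{$(\delta,s,C)$-set} if at most $Ct^s\,\#\mathcal F$ of its members meet any given ball of radius $t\ge\delta$. All squares and tube parameters below lie in a fixed bounded set.

\begin{theorem}[{Ren and Wang \cite[Theorem 4.1]{RW}, with $t=1$}]\label{rw}
Given $0<s<1$ and $\epsilon>0$, there is $\eta_0>0$ such that the following holds for small $\delta$. Let $\cP$ be a $(\delta,1,\delta^{-\eta_0})$-set. For each $p\in\cP$, let $\cT(p)$ be a $(\delta,s,\delta^{-\eta_0})$-set of $\delta$-tubes meeting $p$, with $M\le\#\cT(p)\le2M$. Then
$$\#\bigcup_{p\in\cP}\cT(p)\ge\delta^{-\frac{1+s}2+\epsilon}M.$$
\end{theorem}

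The next lemma is a version, with a power bound for the exceptional set, of the ``thin tubes'' theorem of Orponen, Shmerkin and Wang \cite{OSW}. The bootstrapping argument is theirs, and we include it in order to have the exact statement we need. Let $L_{z,z'}$ denote the line through $z$ and $z'$.

\begin{lemma}\label{beck}
For every $\kappa>0$ there are $c,C>0$ with the following property. Let $(A,B)\in\cW$ with $\ell(A)=1$. Let $\alpha$, $\beta$ be measures on $E\cap A$, $E\cap B$ with growth $1$ down to scale $\delta\le1$. Then
\begin{equation}\label{eqbeck}
(\alpha\times\beta)\bigl\{(z,z'):\beta(L_{z,z'}(\delta))>\delta^{1-\kappa}\bigr\}\le C\delta^c.
\end{equation}
The same holds with $\alpha(L_{z,z'}(\delta))$ in place of $\beta(L_{z,z'}(\delta))$.
\end{lemma}

\begin{proof}
The two statements are equivalent by symmetry, and only small $\delta$ matter. For $\kappa=1-\sigma/8$ the set in \eqref{eqbeck} is empty, by Lemma \ref{strip}. So it suffices to assume the lemma for some $\kappa\in(0,1)$, with exponent $c_1$, and to deduce it for $3\kappa/4$.

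Interchanging the coordinates if necessary, we may suppose that $|y-y'|\ge1$ on $A\times B$. The lines $L_{z,z'}$ then have bounded slope $\tau$. Let $\eta_0$ be given by Theorem \ref{rw} for $s=1-\kappa$ and $\epsilon=\kappa/8$. Fix
$$0<\eta<\min(c_1\eta_0/4,\ \eta_0/10,\ \kappa/20).$$
Suppose that $\delta$ is small and that
$$\Omega=\{(z,z'):\beta(L_{z,z'}(\delta))>\delta^{1-3\kappa/4}\}$$
has $(\alpha\times\beta)$-measure at least $\delta^\eta$. We will reach a contradiction.

By the assumption on $\kappa$, after removing from $\Omega$ a set of measure $\lesssim\delta^{c_1\eta_0/2}$ we have $\alpha(L_{z,z'}(t))\le t^{1-\kappa}$ for all scales $\delta\le t\le\delta^{\eta_0/2}$. Since $\alpha$ has mass at most $1$, it follows that
\begin{equation}\label{thin}
\alpha(L_{z,z'}(t))\lesssim\delta^{-\eta_0/2}\,t^{1-\kappa},\qquad t\ge\delta,\quad(z,z')\in\Omega.
\end{equation}

Let $q(z,z')$ be the $\delta$-tube determined by the parameters of $L_{z,z'}$. For a tube $q$, let $q^*$ be the $C\delta$-neighbourhood of its central line. We take $C$ so large that $L_{z,z'}(\delta)\cap(A\cup B)\subset q(z,z')^*$. The pairs with $\alpha(q(z,z')^*)<\delta^3$ have total measure $\lesssim\delta$. By pigeonholing, we can therefore shrink $\Omega$ to a set of measure at least $2\delta^{2\eta}$ on which
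$$\alpha(q(z,z')^*)\simeq a_1,\qquad\beta(q(z,z')^*)\simeq a_2,$$
for fixed numbers $a_1$ and $a_2\gtrsim\delta^{1-3\kappa/4}$. Let $\cT=\{q(z,z'):(z,z')\in\Omega\}$. A pair in $A\times B$ lies in $q^*\times q^*$ for boundedly many $q$. Hence
\begin{equation}\label{fewtubes}
\#\cT\lesssim\frac1{a_1a_2}.
\end{equation}

Let $B'$ be the set of $z'$ with $\alpha\{z:(z,z')\in\Omega\}\ge\delta^{2\eta}$, so that $\beta(B')\ge\delta^{2\eta}$. For $z'\in B'$, the family $\cT(z')=\{q(z,z'):(z,z')\in\Omega\}$ has cardinality $\gtrsim\delta^{2\eta}/a_1$. The sets $q^*$ with $q\in\cT(z')$ all contain $z'$, so they have bounded overlap in $A$. By \eqref{thin}, the number of these tubes with parameters in a ball of radius $t$ is $\lesssim\delta^{-\eta_0/2}t^{1-\kappa}/a_1$. Thus $\cT(z')$ is a $(\delta,1-\kappa,\delta^{-\eta_0})$-set.

We pigeonhole twice more. First we shrink $B'$ so that $M\le\#\cT(z')\le2M$ on $B'$, for some $M\gtrsim\delta^{2\eta}/a_1$. Then we choose a family $\cP$ of $\delta$-squares $p$ whose masses $\beta(p\cap B')$ agree within a factor $2$ and add up to at least $\delta^{3\eta}$. By the growth of $\beta$, the family $\cP$ is a $(\delta,1,\delta^{-\eta_0})$-set. For $p\in\cP$, set $\cT(p)=\cT(z')$ for some $z'\in p\cap B'$. Theorem \ref{rw} and \eqref{fewtubes} give
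$$\delta^{-1+5\kappa/8}\,\frac{\delta^{2\eta}}{a_1}\lesssim\frac1{a_1a_2}.$$
So $a_2\lesssim\delta^{1-5\kappa/8-2\eta}$. Since $2\eta<\kappa/8$, this contradicts $a_2\gtrsim\delta^{1-3\kappa/4}$.
\end{proof}

\section{Persistence of overlaps}\label{secpers}

The following estimate is the reason why the structure of $G$ plays no role. We linearize on small squares and then use that the Fourier transform of each piece is small in mean. This scheme is familiar from the study of Fourier decay for nonlinear images of fractal measures, where it goes back to Kaufman \cite{K2}; see also \cite{BKS}.

\begin{proposition}\label{persist}
There is $c_0>0$ with the following property. Let $(A,B)\in\cW$ and $r\le\ell(A)$. Let $\alpha$, $\beta$ be measures on $E\cap A$, $E\cap B$ with growth $\Lambda$ down to scale $r$. Then
$$
|\cO_{r/2}(\alpha,\beta)-\cO_r(\alpha,\beta)|\lesssim\Lambda^2\Bigl(\frac r{\ell(A)}\Bigr)^{c_0}\ell(A).
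$$
\end{proposition}

\begin{proof}
By scaling, we may take $\ell(A)=\Lambda=1$. By \eqref{transv}, we may assume that $r$ is small. Let $\psi=\phi_{1/2}-\phi$, so that $\int\psi=0$ and $\psi_r=\phi_{r/2}-\phi_r$. Choose a scale $\ell\simeq r^{2/3}$, and put
$$\kappa=\sigma/20,\qquad K=r^{-\kappa}.$$
Let $P$ and $P'$ run over the dyadic squares of side $\ell$ that meet $E\cap A$ and $E\cap B$, respectively. By \eqref{H}, there are $\lesssim\ell^{-1-\ve}$ of them. Set
$$
\Phi_{PP'}(\tau)=\iint\psi_r(\pi_\tau(z-z'))\,d\alpha_P(z)\,d\beta_{P'}(z').
$$
It is enough to prove that
\begin{equation}\label{goal}
\sum_{P,P'}\int_J|\Phi_{PP'}(\tau)|\,d\tau\lesssim r^{c_0}.
\end{equation}
By \eqref{transv}, each term satisfies the trivial bound
\begin{equation}\label{triv}
\int_J|\Phi_{PP'}|\,d\tau\lesssim\alpha(P)\beta(P').
\end{equation}

Let $L_{PP'}$ be the line through the centres of $P$ and $P'$, and let $d$ be the difference of the $y$ coordinates of these centres. We only need to consider pairs for which $\Phi_{PP'}\not\equiv0$ on $J$. For such a pair $|d|\simeq1$, and $\Phi_{PP'}$ is supported in an interval $I_{PP'}$ of length $\simeq\ell$, centred at the slope of $L_{PP'}$ and contained in $J'=[-T-1,T+1]$.

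\medskip
\emph{Light pairs.} Call $(P,P')$ light if $\min(\alpha(P),\beta(P'))<\ell/K$. By \eqref{triv}, the light pairs contribute $\lesssim\ell^{-\ve}/K\le r^{\kappa-\ve}$ to \eqref{goal}.

\medskip
\emph{Crowded pairs.} Call $(P,P')$ crowded if $(\alpha+\beta)(L_{PP'}(C_1\ell))>K\ell$, where $C_1$ is a large constant. In this case, for a suitable scale $\delta\simeq\ell$ and all $(z,z')\in P\times P'$,
$$(\alpha+\beta)(L_{z,z'}(\delta))>K\ell\ge2\delta^{1-\kappa}.$$
By \eqref{triv} and Lemma \ref{beck}, the crowded pairs contribute $\lesssim\ell^c$.

\medskip
\emph{The remaining pairs.} Call the other pairs regular. Fix $P$ and $\tau$, and consider the regular pairs $(P,P')$ with $\tau\in I_{PP'}$. If $C_1$ is large enough and $(P,P_0')$ is one of them, then all the squares $P'$ lie in $L_{PP'_0}(C_1\ell)$. Each has mass at least $\ell/K$. Therefore
\begin{equation}\label{count}
\#\{P':(P,P')\text{ regular},\ \tau\in I_{PP'}\}\le K^2.
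\end{equation}
The same holds with the roles of $P$ and $P'$ exchanged.

Fix a regular pair and $\tau_0\in I_{PP'}$. For $\tau\in I_{PP'}$ and $(z,z')\in P\times P'$,
$$\pi_\tau(z-z')=\pi_{\tau_0}(z-z')+(\tau-\tau_0)d+O(\ell^2).$$
Since $\ell^2\simeq r^{4/3}$, dropping the last term changes $\psi_r(\pi_\tau(z-z'))$ by $O(\ell^2/r^2)$, on a set of $\tau$ of length $O(r)$. Let $\varsigma$ be the image of $\alpha_P\times\beta_{P'}$ under $(z,z')\mapsto\pi_{\tau_0}(z'-z)$. We obtain
$$
\int_J|\Phi_{PP'}|\,d\tau\lesssim\|\psi_r*\varsigma\|_1+\frac{\ell^2}r\,\alpha(P)\beta(P').
$$
The last terms add up to $O(r^{1/3})$.

The function $\psi_r*\varsigma$ is supported in an interval of length $O(\ell)$. By Cauchy--Schwarz and Plancherel,
$$
\|\psi_r*\varsigma\|_1\lesssim\ell^{1/2}\|\psi_r*\varsigma\|_2\lesssim u_P(\tau_0)\,u_{P'}(\tau_0),
$$
where
$$
u_P(\tau)^4=\ell\int_\R|\widehat\psi(r\xi)|^2\,|\widehat{\alpha_P}(\xi,\tau\xi)|^4\,d\xi
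$$
and $u_{P'}$ is defined in the same way from $\beta_{P'}$. We average over $\tau_0\in I_{PP'}$ and use \eqref{count}. Up to $O(r^{1/3})$, the contribution of the regular pairs to \eqref{goal} is then at most a constant times
\begin{equation}\label{reg}
\frac{K^2}\ell\Bigl(\sum_P\int_{J'}u_P^2\,d\tau+\sum_{P'}\int_{J'}u_{P'}^2\,d\tau\Bigr).
\end{equation}

It remains to estimate $u_P$. Since $\widehat\psi(0)=0$, we have $|\widehat\psi(r\xi)|^2/|\xi|\lesssim r(1+r|\xi|)^{-10}$. The change of variables $\zeta=(\xi,\tau\xi)$ gives
$$
\int_{J'}u_P^4\,d\tau\lesssim\ell r\int_{\R^2}(1+r|\zeta|)^{-10}\,|\widehat{\alpha_P}(\zeta)|^4\,d\zeta.
$$
For any positive measure $\varkappa$ and any ball $D$ of radius $1/r$,
$$\int_D|\widehat\varkappa|^2\lesssim r^{-2}(\varkappa\times\varkappa)\{|z-z'|\le r\}.$$
To see this, majorize $\chi_D$ by a nonnegative function whose inverse Fourier transform is supported in $B(0,r)$ and is $O(r^{-2})$.

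We apply this to $\varkappa=\alpha_P*\alpha_P$. Let $X=X(P,k)$ with $2^k=\ell/r$. By Cauchy--Schwarz, the number of quadruples in $X$ with $|x_1+x_2-x_3-x_4|\lesssim r$ is $\lesssim\cE(X)$. Each dyadic square of side $r$ has mass at most $r$. Hence, by \eqref{H},
$$
\int_{J'}u_P^4\,d\tau\lesssim\ell r\cdot r^{-2}\cdot r^4\,(\ell/r)^{3-\sigma}=\ell^4(r/\ell)^\sigma.
$$
Thus $\int_{J'}u_P^2\,d\tau\lesssim\ell^2r^{\sigma/6}$, and the same holds for $u_{P'}$. So \eqref{reg} is
$$\lesssim K^2\ell^{-\ve}r^{\sigma/6}\le r^{\sigma/6-2\kappa-\ve}\le r^{\sigma/20}.$$
This proves \eqref{goal}.
\end{proof}

\section{Overlaps and the Cauchy transform}\label{seccauchy}

\subsection{Complex slopes}

Let $\nu$ be a measure with a smooth, compactly supported density, also denoted by $\nu$. For $\operatorname{Im}\lambda>0$, set
$$
F(z,\lambda)=\int\frac{d\nu(z')}{\pi_\lambda(z-z')}.
$$
The map $\pi_\lambda:\R^2\to\C$ is a real linear isomorphism, and $F(z,\lambda)$ is the Cauchy transform of $\pi_\lambda\nu$ at the point $\pi_\lambda z$. Complexifying the direction in this way is a standard device in tomography \cite{No}. Relations between curvature and norms of projections appear in \cite{CT}.

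\begin{lemma}\label{jensen}
Write $N(\tau)=\|\pi_\tau\nu\|_2^2$. Then
$$
\log\|F(\cdot,\lambda_0)\|_{L^1(\nu)}\le\int_\R\log(2\pi N)\,d\omega,\qquad\int_\R N\,d\omega\lesssim I_1(\nu).
$$
\end{lemma}

\begin{proof}
Integrating first along horizontal lines,
$$
F(z,\lambda)=\int_\R\biggl(\int_\R\frac{\nu(x',y')\,dx'}{x+\lambda(y-y')-x'}\biggr)dy'.
$$
The inner integral is the Cauchy integral of a smooth compactly supported function. Hence $F$ is bounded, is analytic in $\lambda$, and extends continuously to real $\lambda$.

Let $f_\tau$ be the density of $\pi_\tau\nu$, and let $H$ be the Hilbert transform. The Plemelj formulas give
$$
F(z,\tau)=\pi Hf_\tau(\pi_\tau z)-i\pi\int_\R\operatorname{sgn}(y-y')\,\nu(\pi_\tau z-\tau y',y')\,dy'.
$$
The last integral is at most $f_\tau(\pi_\tau z)$ in modulus. Therefore
$$\|F(\cdot,\tau)\|_{L^1(\nu)}\le\pi\int(|Hf_\tau|+f_\tau)f_\tau\le2\pi N(\tau).$$
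Choose $g$ with $|g|=1$ and $gF(\cdot,\lambda_0)=|F(\cdot,\lambda_0)|$. The function $\Psi(\lambda)=\int gF(\cdot,\lambda)\,d\nu$ is bounded and analytic, so $\log|\Psi(\lambda_0)|\le\int\log|\Psi|\,d\omega$. This is the first inequality.

For the second, integration against the Poisson kernel gives
$$
\int_\R N\,d\omega=\frac{\operatorname{Im}\lambda_0}\pi\iint\frac{|y-y'|}{|\pi_{\lambda_0}(z-z')|^2}\,d\nu(z)\,d\nu(z')\lesssim I_1(\nu).\qedhere
$$
\end{proof}

\subsection{Measures with many scales of large density}

Let $c(z_1,z_2,z_3)$ be the reciprocal of the radius of the circle through three points. The curvature of a measure is $c^2(\nu)=\iiint c^2\,d\nu\,d\nu\,d\nu$. We need two facts about the Cauchy transform $\mathcal C\nu$ of a measure with bounded, compactly supported density.

The first is Melnikov's identity $\|\mathcal C\nu\|^2_{L^2(\nu)}=c^2(\nu)/6$; see \cite{Me}. The second is the $T(1)$ theorem, together with the $L^p$ theory for non-doubling measures \cite[Chapters 2 and 3]{T1}. If $\nu(B(z,r))\le r$ for all $z,r$, and $c^2(\nu_Q)\le\nu(Q)$ for all squares $Q$, then $f\mapsto\mathcal C(f\nu)$ is bounded on $L^4(\nu)$ by an absolute constant.

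For the rest of this section, $n$ is a large integer and $\nu$ is a measure on $E\cap[0,1)^2$ such that
\begin{equation}\label{nu}
\tfrac12\le\nu(\C)\le1,\qquad\nu\text{ has growth $8$ down to scale }2^{-n}.
\end{equation}
We write
$$
\Theta_j(z)=2^j\nu(B(z,2^{-j})),\qquad e_j=\int\Theta_j\,d\nu,\qquad b=\sigma/250.
$$
Note that $\Theta_j\lesssim1$ and $e_j\lesssim1$ for $0\le j\le n$.

\begin{lemma}\label{large}
If $n$ is large enough and $\sum_{j=0}^ne_j\ge n^{1-b}$, then $\cO_{2^{-n}}(\nu,\nu)\gtrsim n^{1/3}$.
\end{lemma}

\begin{proof}
Let $\tilde\nu$ be the convolution of $\nu$ with a standard mollifier supported in $B(0,2^{-n})$. Then
\begin{equation}\label{tilde}
\tilde\nu(B(z,t))\lesssim\min(2^nt^2,\,t,\,1),\qquad\text{so that}\quad I_1(\tilde\nu)\lesssim n.
\end{equation}

We first show that
\begin{equation}\label{curv}
c^2(\tilde\nu)\ge n^{9/10}.
\end{equation}
Put $\eta=n^{-b}$. By Lemma \ref{strip}, there is a scale $h\simeq\eta^{4/\sigma}$ such that
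\begin{equation}\label{nonflat}
\nu\bigl(B(z,2^{-j})\cap L(h2^{-j})\bigr)\le\tfrac1{16}\,\eta\,2^{-j}
\end{equation}
for all $z$ and all lines $L$, whenever $h2^{-j}\ge2^{-n}$. By hypothesis, there are $\gtrsim n^{1-b}$ indices $j$ with $e_j\ge\eta/4$. After discarding $O(\log n)$ of them, we may assume that $2^{-n}\le h^32^{-j}$ for each.

Fix such a $j$. The set of $z$ with $\Theta_j(z)\ge\eta/8$ has $\nu$-measure $\gtrsim\eta$. Take $z$ in this set. By \eqref{nonflat}, the points $z'\in B(z,2^{-j})$ with $|z-z'|\ge h2^{-j}$ have measure $\gtrsim\eta2^{-j}$. For each such $z'$, the points $z''\in B(z,2^{-j})\setminus L_{z,z'}(h2^{-j})$ also have measure $\gtrsim\eta2^{-j}$.

The triangle $zz'z''$ has area $\gtrsim h^24^{-j}$, so $c(z,z',z'')\gtrsim h^22^j$. This remains true when the vertices move by at most $2^{-n}$. These triples therefore contribute $\gtrsim\eta^3h^4$ to $c^2(\tilde\nu)$. A given triple occurs for $O(\log n)$ values of $j$. Hence
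$$
c^2(\tilde\nu)\gtrsim\frac{n^{1-b}\eta^3h^4}{\log n}\simeq\frac{n^{1-4b-16b/\sigma}}{\log n}\ge\frac{n^{0.92}}{\log n},
$$
which proves \eqref{curv}.

In the other direction, $c(z,z',z'')\le2/|z-z'|$. By symmetry in $z',z''$ and \eqref{tilde}, for every $z$,
$$
\iint c(z,z',z'')^2\,d\tilde\nu(z')\,d\tilde\nu(z'')\lesssim\int\frac{\tilde\nu(B(z,|z-z'|))}{|z-z'|^2}\,d\tilde\nu(z')\lesssim n.
$$
The linear map $\pi_{\lambda_0}$ changes distances and curvatures by bounded factors. Let $F=F(\cdot,\lambda_0)$ be the function associated with $\tilde\nu$. Melnikov's identity gives $\|F\|_{L^2(\tilde\nu)}\gtrsim n^{0.45}$. The $T(1)$ theorem, applied to a small multiple of $n^{-1/2}\pi_{\lambda_0}\tilde\nu$, gives $\|F\|_{L^4(\tilde\nu)}\lesssim n^{1/2}$. By H\"older's inequality,
$$
\|F\|_{L^1(\tilde\nu)}\ge\|F\|_{L^2(\tilde\nu)}^3\,\|F\|_{L^4(\tilde\nu)}^{-2}\gtrsim n^{0.35}.
$$

Now let $N(\tau)=\|\pi_\tau\tilde\nu\|_2^2$. By Lemma \ref{jensen},
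$$\int\log N\,d\omega\ge0.35\log n-C,\qquad\int N\,d\omega\lesssim n.$$
By \eqref{omega} and Jensen's inequality, $\int_{\R\setminus G}\log N\,d\omega\le0.01\log n+C$. Thus $\int_G\log N\,d\omega\ge0.34\log n-C$. Applying Jensen's inequality on $G$, we get
$$\int_GN\,d\tau\gtrsim\int_GN\,d\omega\gtrsim n^{1/3}.$$
Finally, $\int_GN\,d\tau\lesssim\cO_{2^{-n}}(\nu,\nu)$ by \eqref{discr}.
\end{proof}

\subsection{The main lemma on overlaps}

We now combine Lemma \ref{large} with Proposition \ref{persist}.

\begin{lemma}\label{mainlem}
There are an integer $n$ and a constant $c>0$, depending only on $E$ and $G$, with the following property. Let $\nu$ be a measure on $E\cap[0,1)^2$ with $\frac12\le\nu(\C)\le1$ and $\cO(\nu,\nu)<\infty$. Suppose that
\begin{equation}\label{temper}
\nu(R)\le4\,\ell(R)^{1-1/n}\quad\text{for all dyadic }R\subset[0,1)^2.
\end{equation}
Then
$$
\sum_{(A,B)\in\cW,\ \ell(A)\ge2^{-n}}\cO(\nu_A,\nu_B)\ge c.
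$$
\end{lemma}

\begin{proof}
Note that \eqref{temper} implies \eqref{nu}. Let $k=\lceil n^{b/2}\rceil$. For $k+3\le m\le n$, let $\cW_m$ be the family of pairs in $\cW$ with $\ell(A)\ge2^{k-m}$. These cover all $(z,z')$ with $|z-z'|>2^{k+3-m}$. By \eqref{transv},
\begin{equation}\label{far}
\sum_{\cW_m}\cO_{2^{-m}}(\nu_A,\nu_B)\ge\cO_{2^{-m}}(\nu,\nu)-C\sum_{j=m-k-3}^me_j.
\end{equation}
By \eqref{discr} and Cauchy--Schwarz, there is $c_1>0$, independent of $n$, such that $\cO_r(\nu,\nu)\ge2c_1$ for all $r\le1$.

We claim that, for $n$ large, the right hand side of \eqref{far} is at least $c_1$ for some $m$. If $\sum_{j=0}^ne_j<n^{1-b}$, then by the pigeonhole principle there is an $m$ for which the last sum in \eqref{far} is $\lesssim kn^{-b}\lesssim n^{-b/2}$. Otherwise we take $m=n$. Then the first term is $\gtrsim n^{1/3}$ by Lemma \ref{large}, while the sum is $\lesssim k$. This proves the claim, and we fix such an $m$.

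By \eqref{transv}, $\cO_r(\nu_A,\nu_B)\lesssim\nu(A)\nu(B)/\ell(A)$. So the pairs in $\cW_m$ with $\min(\nu(A),\nu(B))<n^{-2}\ell(A)$ contribute $O(n^{-2})$ in each generation, and $O(1/n)$ in total. Let $\cW'$ be the family of the remaining pairs. For $n$ large,
$$
\sum_{\cW'}\cO_{2^{-m}}(\nu_A,\nu_B)\ge\frac{c_1}2,\qquad\sum_{\cW'}\ell(A)\le n^2\sum_{\cW'}\nu(A)\lesssim n^3.
$$

Let $(A,B)\in\cW'$. Since $\ell(A)\ge2^{-n}$, condition \eqref{temper} shows that $\nu$ has growth $8\cdot2^{i/n}$ down to scale $2^{-i}\ell(A)$. Also $2^{-m}\le2^{-k}\ell(A)$. If $n\ge4/c_0$, Proposition \ref{persist} gives
$$
|\cO(\nu_A,\nu_B)-\cO_{2^{-m}}(\nu_A,\nu_B)|\lesssim\sum_{i\ge k}2^{2i/n}\,2^{-c_0i}\,\ell(A)\lesssim2^{-c_0k/2}\,\ell(A).
$$
Summing over $\cW'$,
$$\sum_{\cW'}\cO(\nu_A,\nu_B)\ge\frac{c_1}2-Cn^32^{-c_0k/2}.$$
Since $k\ge n^{b/2}$, this is at least $c_1/4$ when $n$ is large enough.
\end{proof}

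\section{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The second inequality in \eqref{eqmain} follows from \eqref{kauf}. For the first we may assume that $\cO(\mu,\mu)<\infty$, and we must show that $I_1(\mu)\lesssim\cO(\mu,\mu)$. For a dyadic square $Q$, put
$$\Theta(Q)=\frac{\mu(Q)}{\ell(Q)},\qquad e(Q)=\Theta(Q)\,\mu(Q).$$
Using the Whitney pairs, we see that
$$I_1(\mu)\lesssim\sum_Qe(Q).$$
Moreover, by \eqref{discr},
\begin{equation}\label{onegen}
\sum_{\ell(Q)=r}e(Q)\lesssim\cO_r(\mu,\mu)\le\cO(\mu,\mu)\quad\text{for every scale }r.
\end{equation}

Let $n$ be as in Lemma \ref{mainlem}. For dyadic squares $R\subset Q$, write $w(R,Q)=(\ell(R)/\ell(Q))^{1/n}$. If $\mu(Q)>0$, let $\mathcal M(Q)$ be the family of maximal dyadic squares $R\subset Q$ such that
$$w(R,Q)\,\Theta(R)>4\,\Theta(Q).$$
We call $Q$ \emph{stable} if these squares carry at most half of $\mu(Q)$.

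We first check that the stable squares control the energy. If $Q$ is not stable, then
$$e(Q)\le\frac12\sum_{R\in\mathcal M(Q)}w(R,Q)\,e(R).$$
We apply this again to each $R$ that is not stable, and continue in this way. The weights $w$ are multiplicative, and no square occurs twice. After $i$ steps,
$$
e(Q)\le\sum_{S\subset Q,\ S\text{ stable}}w(S,Q)\,e(S)+2^{-i}\sum_{R\subset Q}w(R,Q)\,e(R).
$$
The last sum is finite by \eqref{onegen}, so the last term tends to $0$ as $i\to\infty$. Summing over $Q$, we obtain
\begin{equation}\label{stable}
I_1(\mu)\lesssim\sum_Qe(Q)\lesssim n\sum_{S\text{ stable}}e(S).
\end{equation}

Now fix a stable square $S$. Restrict $\mu$ to $S\setminus\bigcup_{R\in\mathcal M(S)}R$, divide by $\mu(S)$, and rescale $S$ to the unit square. The resulting measure $\nu$ has mass between $1/2$ and $1$. It satisfies \eqref{temper}, because a square of positive $\nu$-measure does not come from one contained in a member of $\mathcal M(S)$.

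Overlaps increase with the measures, and the normalization divides them by $\mu(S)^2/\ell(S)=e(S)$. So Lemma \ref{mainlem} gives
$$
c\,e(S)\le\sum_{\substack{(A,B)\in\cW,\ A,B\subset S\\ \ell(A)\ge2^{-n}\ell(S)}}\cO(\mu_A,\mu_B).
$$
Each pair $(A,B)$ occurs for at most $n$ squares $S$. By \eqref{stable} and \eqref{budget},
$$
I_1(\mu)\lesssim n^2\sum_{(A,B)\in\cW}\cO(\mu_A,\mu_B)\le n^2\,\cO(\mu,\mu).
$$
Since $n$ depends only on $E$ and $G$, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{zeroone} and \ref{corcap}]
If $I_1(\mu)<\infty$, then almost all projections belong to $L^2$ by \eqref{kauf}. Conversely, suppose that $P_\theta\mu\in L^2$ for a set of directions of positive measure. Then the norms are bounded on some set $G$ with $|G|>0$, and Theorem \ref{main} gives $I_1(\mu)<\infty$. This proves Corollary \ref{zeroone}. Corollary \ref{corcap} follows from this, \eqref{eqmain} and \eqref{cap}.
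\end{proof}

\section{Examples, and the role of the hypotheses}

\subsection{Cantor sets of non $\sigma$-finite length}

Let $r_{k+1}\le r_k/3$. Start from a disc of radius $r_0$. Replace each disc of generation $k$ by four internally tangent discs of radius $r_{k+1}$ whose centres form a square. This square may be rotated by an arbitrary angle, chosen separately for each disc. Let $E$ be the limit set, and put $\vartheta_k=4^{-k}/r_k$. These sets are studied in \cite{CDD}, where the Favard length is estimated for random angles.

The set $E$ is uniformly disconnected. If $\limsup r_{k+1}/r_k\le1/4$, then $\dim_AE\le1$, so Theorem \ref{main} applies for \emph{every} choice of the angles. By Cauchy--Schwarz, any probability measure $\mu$ on $E$ satisfies
$$I_1(\mu)\gtrsim\sum_k\frac1{r_k}\sum_{D}\mu(D)^2\ge\sum_k\vartheta_k,$$
where $D$ runs over the discs of generation $k$. For the natural measure, $I_1(\mu)\simeq\sum_k\vartheta_k$. Hence $E$ carries a nonzero measure with $L^2$ projections in a set of directions of positive measure if and only if $\sum_k\vartheta_k<\infty$.

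On the other hand, $\gamma(E)>0$ if and only if $\sum_k\vartheta_k^2<\infty$; see \cite{CDD}. The choice $\vartheta_k=(k+3)^{-2/3}$ shows that the inequality for $\gamma$ in Corollary \ref{corcap} cannot be reversed.

\subsection{Porosity is needed}

Let $E\subset\R$ be a compact set of positive length, and let $\mu$ be length measure on $E$. Then $\dim_AE=1$, and $P_\theta\mu$ has a bounded density for every $\theta\ne\pi/2$. However, $I_1(\mu)=\infty$ and $\cC_{1/2,2}(E)=0$. Since $E$ may be totally disconnected, the uniformity in the porosity condition cannot be dropped.

\subsection{The set of directions must have positive measure}

Let $E=\Gamma\times\Gamma$, where $\Gamma=\{\sum_{j\ge1}d_j4^{-j}:d_j\in\{0,1\}\}$, and let $\mu$ be the natural measure on $E$. This set satisfies the hypotheses of Theorem \ref{main}, and $I_1(\mu)=\infty$. Yet $\pi_2\mu$ is Lebesgue measure on $[0,1]$. So the exceptional set of directions in Corollary \ref{zeroone} need not be empty.

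\end{document}
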